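\documentclass[reqno,11pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\op}{\mathcal}
\newcommand{\tensor}{\otimes}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stirling Complexes of Arbitrary Shape and Graph Homology in Genus $2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ward's Stirling complexes are spanned by trees carrying $k$ alternating marks. We let the marks have any symmetry type $\lambda$, and compute the homology for every $\lambda$ when the number of legs is at most $3k/2$. With no restriction on $k$, we find the asymptotic size of the homology, averaged over shapes with boundedly many columns. It follows that the top Betti number of the tropical moduli space $\Delta_{2,n}$ is asymptotic to $n!/12$.
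\end{abstract}

\maketitle

\section{Introduction}

This paper studies chain complexes $\op{T}_{n,\lambda}$, indexed by $n\geq 1$ and a partition $\lambda$ of $k\geq 1$. They are spanned by trees with $n+1$ legs and a distinguished vertex at which $k$ flags are marked. The marks transform by the irreducible representation $V_\lambda$. The homology lies in degrees $n$ and $n+1$, and
\begin{equation}\label{euler}
\beta_{n+1}(\op{T}_{n,\lambda})-\beta_n(\op{T}_{n,\lambda})=\dim V_\lambda\cdot\big(|s_{n,k-1}|-|s_{n,k}|\big),
\end{equation}
where $s_{n,k}$ is the signed Stirling number of the first kind. The problem is therefore to find $\beta_n$. Ward's computation of the homology of the Stirling complexes \cite{Ward} is the case $\lambda=(1^k)$.

We prove (Theorem \ref{main}) that if $n+1\leq 3k/2$, then for every $\lambda$
\begin{equation}\label{answer}
\beta_n(\op{T}_{n,\lambda})=\begin{cases}
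|s_{n,k}| & \text{if } \lambda=(1^k),\\
\big|\sum_{m>k+i}s_{n,m}\big| & \text{if } \lambda=(k-i,1^i) \text{ with } 0\leq i\leq k-2,\\
0&\text{if $\lambda$ is not a hook.}
\end{cases}
\end{equation}
We also determine the $S_{n+1}$-action, and we obtain larger ranges for individual shapes. For example, if $\lambda\neq(1^k)$ has $\ell$ rows, then the homology is concentrated in degree $n+1$ whenever $n+1\leq k+\ell$. Hooks show that this bound cannot be raised by one.

Our second result covers all $k$. Fix $g\geq 2$ and positive reals $\tau=(\tau_1,\dots,\tau_g)$ with sum $t$. Write $\chi_\mu$ for the Schur function and put $B_i(n;\tau)=\sum_\lambda\beta_i(\op{T}_{n,\lambda})\chi_{\lambda'}(\tau)$. We prove (Theorem \ref{asym}) that
\begin{equation}\label{limit}
\frac{B_n(n;\tau)}{t(t+1)\cdots(t+n-1)}\longrightarrow\max(1-t,0),\qquad
\frac{B_{n+1}(n;\tau)}{t(t+1)\cdots(t+n-1)}\longrightarrow\max(t-1,0).
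\end{equation}
These limits are the smallest that Equation \ref{euler} permits. The sums are dominated by $k\approx t\log n$, so the bulk of the homology passes from degree $n$ to degree $n+1$ at $k\approx\log n$. For $g=1$, Ward's theorem gives the different values $1$ and $t$.

Ward used his theorem to recover the Betti number $n!/2$ of $\Delta_{1,n+1}$, which is the rank of commutative graph homology in genus $1$. In genus $2$ there are two reduced homology groups, and the difference of their ranks is known \cite{Chan}. We show (Corollary \ref{genus2}) that for some $C>0$ and all large $n$,
\begin{equation}\label{delta}
\beta_{n+3}(\Delta_{2,n+1})\sim\frac{(n+1)!}{12},\qquad
C\,\frac{n!\,n^{\log 2}}{(\log n)^{3/2}}\leq\beta_{n+2}(\Delta_{2,n+1})\leq (n+1)!\,e^{-(\log n)^{1/3}}.
\end{equation}

The complexes $\op{T}_{n,\lambda}$ are not new. They occur in work of Canning, Larson, Payne and Willwacher \cite{CLPW}. Carter and Ward \cite[Theorem 1.1]{CW} identify their cohomology with the coefficients $\Phi[n+1,\lambda]$ of Gadish and Hainaut, who ask for these to be computed \cite[Goal 1.7]{GH}. The answer was known when $\lambda$ is a row or a column (\cite[Theorem 1.8]{GH}, and see \cite{FW}, which also settles the stability conjecture of \cite{Ward}). It was known by computer for $n+1\leq10$ and in part for $n+1=11$ \cite{GH}, and for $n-k\leq1$ by work of Powell \cite{P2}. Equation \ref{answer} treats every value of $n-k$, once $k\geq 2(n-k)+2$. The classes in $H_{n+2}(\Delta_{2,n+1})$ constructed in \cite[Theorem 1.1]{GH} span a space of dimension $O(n!\log n)$. We know of no earlier upper bound of the form $o((n+1)!)$.

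Section 2 contains an estimate for Stirling numbers. Section 3 defines the complexes and recalls their relation to free Lie algebras. Sections 4 and 5 prove the two theorems. Section 6 gives the applications and states what we have not been able to prove.

\subsection*{Conventions} Coefficients are rational and logarithms are natural. The conjugate of $\lambda$ is $\lambda'$. We regard $\Sym^k$ and $\Lambda^k$ as subspaces of the tensor power. We write $y_+=\max(y,0)$.

\section{Stirling Numbers}

Put $t^{\overline n}=t(t+1)\cdots(t+n-1)=\sum_k|s_{n,k}|t^k$. The number $|s_{n,k}|$ counts the permutations of $n$ letters with $k$ cycles. It also counts the orderings of $n$ letters with $k$ left-to-right minima.

\begin{proposition}\label{gap}
If $1\leq k\leq\log n-2$ then $|s_{n,k}|>|s_{n,k-1}|$. Moreover there is $C>0$ such that, for all large $n$, some even $k\geq\log n-4$ satisfies
$$|s_{n,k}|-|s_{n,k-1}|\geq C\,n!\,(\log n)^{-3/2}.$$
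\end{proposition}
\begin{proof}
Let $e_m$ be the elementary symmetric function of $1,\frac12,\dots,\frac1{n-1}$, and let $H=e_1\geq\log n$. Then $|s_{n,m+1}|=(n-1)!\,e_m$. Expanding $e_1e_{m-1}$ and using $\sum i^{-2}<2$ gives $He_{m-1}\leq me_m+2e_{m-2}$. By induction, $me_m\geq(H-2)e_{m-1}$ for $1\leq m\leq H-2$. Hence for $m\leq H-3$,
$$e_m-e_{m-1}\geq \frac{e_m}{H}\geq\frac{(H-2)^m}{H\,m!}>0.$$
This proves the first statement. For the second, take an odd $m\in[H-5,H-3]$, put $k=m+1$, and apply Stirling's formula.
\end{proof}

\section{Stirling Complexes of Arbitrary Shape}

\subsection{Decorated Trees}

\begin{definition}
A marked tree of type $(n,k)$ is a tree $\mathsf t$ with legs labeled $0,\dots,n$, a distinguished vertex $v$, and an injection of $\{1,\dots,k\}$ into the flags at $v$. All other vertices have valence at least $3$.
\end{definition}

Let $\op{T}_{n,k}=\bigoplus\det(E(\mathsf t))$, summed over isomorphism classes of marked trees, in degree $|E(\mathsf t)|+k$. The differential is the sum of the edge contractions. When the contracted edge carries a mark, we sum over the ways of moving that mark to a flag which has just become adjacent to $v$. The group $S_{n+1}\times S_k$ acts, and we set $\op{T}_{n,\lambda}=\op{T}_{n,k}\tensor_{S_k}V_\lambda$.

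For $\lambda=(1^k)$ the vertex $v$ is labeled by $\Lambda^k\Q^F$, where $F$ is its set of flags. Root the tree at leg $0$. Then $\Q^F$ is the direct sum of the span of the inputs and the line spanned by the sum of all flags, and contraction preserves this splitting. So for $3\leq k\leq n$ we have $\op{T}_{n,(1^k)}\cong\op{S}_{n,k}\oplus\Sigma\op{S}_{n,k-1}$, where $\op{S}_{n,k}$ is the Stirling complex of \cite{Ward}.

\subsection{A two term complex}

Let $L=\bigoplus_{p\geq1}L_p$ be the free Lie algebra on $W=\langle w_1,\dots,w_n\rangle$, with $L_p\subset W^{\tensor p}$. A suffix $(n)$ denotes the part which is linear in each $w_i$. The group $S_k$ acts freely on $L^{\tensor k}(n)$, which has dimension $k!\,|s_{n,k}|$. We call the tensor factors \emph{slots}.

Define $\xi_i\colon L^{\tensor k}\to L^{\tensor(k-1)}$ by removing slot $i$ and letting it act on the others:
$$\xi_i(a_1\tensor\cdots\tensor a_k)=\sum_{i'\neq i}a_1\tensor\cdots\tensor[a_i,a_{i'}]\tensor\cdots\tensor a_k\qquad(\text{slot $i$ omitted}).$$
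Let $K^k$ be the kernel of $\Xi=(\xi_i)\colon L^{\tensor k}(n)\to\bigoplus_{i=1}^kL^{\tensor(k-1)}(n)$. Let $K_\mu=\operatorname{Hom}_{S_k}(V_\mu,K^k)$. A \emph{bracket map} is a map $L^{\tensor k}\to L^{\tensor k'}$ built from permutations of slots and brackets of slots.

Equation \ref{lie} below is known from \cite{CW,GH}, and the action of bracket maps on this homology is studied in \cite{P1}. We include the argument.

\begin{proposition}\label{twoterm}
The homology of $\op{T}_{n,\lambda}$ lies in degrees $n$ and $n+1$, and Equation \ref{euler} holds. Each $K^k$ carries an $S_{n+1}$-action for which $H_n(\op{T}_{n,\lambda})\cong K_{\lambda'}\tensor sgn$. Bracket maps send $K^k$ to $K^{k'}$ and are $S_{n+1}$-equivariant there.
\end{proposition}
\begin{proof}
Let $W^+=W\oplus\Q w_0$, let $L^+$ be the free Lie algebra on $W^+$, and let $M=(L^+)^{\tensor k}$. Let $\op L$ be the free $L_\infty$-algebra on $W^+$, shifted so that the generators are even and the brackets are odd and symmetric. It is spanned by rooted trees.

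Cutting a marked tree at $v$ identifies the dual of $\op{T}_{n,k}$ with the multilinear part of $\Sym(\op L)\tensor\op L^{\tensor k}$. The dual differential either expands an edge within a branch, or joins several branches, at most one of them marked. This is the Chevalley--Eilenberg differential. By Koszul duality of the commutative and Lie operads \cite{GK}, $\op L$ maps quasi-isomorphically onto the shifted free Lie algebra. Filtering by the number of unmarked branches and undoing the shift gives
\begin{equation}\label{lie}
H_{n+1-i}(\op{T}_{n,k})\cong H_i(L^+;M)_{\text{multilinear}}\tensor sgn_{n+1}\tensor sgn_k .
\end{equation}

Since $L^+$ is free, the right side is computed by the action map $W^+\tensor M\to M$. Let $M_1$ be the part of $M$ which is linear in $w_0$. The relevant part of the complex is
$$(W\tensor M_1)\oplus(w_0\tensor L^{\tensor k})\longrightarrow M_1.$$
The part of $L^+$ linear in $w_0$ is the free $U(L)$-module on $w_0$. So $M_1$ is a free $U(L)$-module, generated by the $k$ copies of $L^{\tensor(k-1)}$ in which one slot equals $w_0$. Thus $W\tensor M_1\to M_1$ is injective, with cokernel $\bigoplus_iL^{\tensor(k-1)}$. In this cokernel $[w_0,a]\tensor m\equiv w_0\tensor(a\cdot m)$, so the induced map on $L^{\tensor k}$ is $\Xi$.

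The source and target of $\Xi$ are free $S_k$-modules of ranks $|s_{n,k}|$ and $|s_{n,k-1}|$, which gives Equation \ref{euler}. The isomorphism from $H_1$ to $K^k$ sends a cycle $\sum w_i\tensor m_i$ to $m_0$. Bracket maps are maps of $L^+$-modules, so the last statement follows.
\end{proof}

The same complex gives the equivariant Euler characteristic. In terms of plethysm,
\begin{equation}\label{char}
\ch H_{n+1}(\op{T}_{n,\lambda})-\ch H_n(\op{T}_{n,\lambda})=\omega\big((1-p_1)\,\chi_{\lambda'}[\ch\mathsf{Lie}]\big)_{n+1}.
\end{equation}
So it is enough to determine $H_n$.

\section{Homology of Stirling Complexes}

\begin{theorem}\label{main}
Let $\lambda$ be a partition of $k$ and let $n=k+j$ with $j\geq0$. Suppose that one of the following holds:
$$\text{(a)}\ \ \lambda_1'\geq j+1,\qquad\text{(b)}\ \ \lambda_1\geq j+2,\qquad\text{(c)}\ \ \max(\lambda_1,\lambda_1',3)<k-j.$$
Then $\beta_n(\op{T}_{n,\lambda})$ is given by Equation \ref{answer}. If $\lambda=(k-i,1^i)$ with $i\leq k-2$, then $H_n(\op{T}_{n,\lambda})\cong H_n(\op{T}_{n,(k+i)})$ as $S_{n+1}$-modules. If $n+1\leq 3k/2$, then every $\lambda$ satisfies one of the three conditions.
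\end{theorem}

The proof has one proposition for each condition. We decompose a tensor by its \emph{profile}, the list $(p_1,\dots,p_k)$ of the degrees of its slots. A slot is \emph{small} if it has degree $1$ and \emph{large} otherwise. An element of $L^{\tensor k}(n)$ has at most $j$ large slots in each profile.

\begin{lemma}\label{rot}
Let $0\neq T\in W^{\tensor s}\tensor L_q\subset W^{\tensor(s+q)}$.
\begin{enumerate}
\item Suppose $s\geq2$, or $s=q=1$. If $T$ is symmetric in its first $s$ slots and is killed by applying $a\tensor y\mapsto[a,y]$ to its last two slots, then $q=1$ and $T\in\Sym^{s+q}W$.
\item Suppose $s\geq3$, or $s=2$ and $q=1$. If $T$ is alternating in its first $s$ slots and is killed by applying $a\tensor b\tensor y\mapsto[[a,b],y]$ to its last three slots, then $q\leq2$ and $T\in\Lambda^{s+q}W$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) the hypothesis says that $T$ is fixed by the rotation of the last $q+1$ positions. Together with $S_s$, this rotation generates $S_{s+q}$.

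In (2) it says that $T$ is fixed by $\rho^2$, where $\rho$ rotates the last $q+2$ positions. For $s=2$ and $q=1$ this is a $3$-cycle, so $T$ is alternating. For $s\geq3$, conjugate the transpositions $(s-2,s-1)$ and $(s-2,s)$ by powers of $\rho^2$. This shows that $(s-2,i)$ acts by $-1$ for every $i\geq s-1$, so $T$ is again alternating.

Finally, left-normed bracketing acts on $L_q$ as multiplication by $q$. It kills symmetric tensors if $q\geq2$, and alternating tensors if $q\geq3$.
\end{proof}

\subsection{Symmetric slots}
Note that $\Sym^kL(n)\subset K^k$, by antisymmetry of the bracket.

\begin{proposition}\label{row}
If $\phi\in K^k$ is symmetric in its first $a\geq j+1$ slots, then $\phi\in\Sym^kL$.
\end{proposition}
\begin{proof}
Let $h\leq j$ be the largest number of large slots among the first $a$, over all profiles of $\phi$. Put $s=a-h\geq1$. Let $\psi$ be the part of $\phi$ in which slots $1,\dots,h$ are large and slots $h+1,\dots,a$ are small. If $s=1$ then $h=j$, so all later slots of $\psi$ are small.

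For $i\neq a$, let $\gamma_i$ bracket slot $a$ into slot $i$, so that $\xi_a=\sum\gamma_i$. By symmetry $\gamma_i\phi=0$ for $i<a$. Consider the part of $\xi_a\phi$ in which slots $1,\dots,h$ are large and slots $h+1,\dots,a-1$ are small. By maximality of $h$, only profiles in which slot $a$ is small contribute to it. Hence $\sum_{i>a}\gamma_i\psi=0$.

Fix $i>a$ and let $q$ be the largest degree of slot $i$ in $\psi$. Only $\gamma_i$ can produce degree $q+1$ in that slot, so $\gamma_i$ kills the part of $\psi$ with $p_i=q$. By Lemma \ref{rot}(1), $q=1$ and $\psi$ is symmetric in the slots $h+1,\dots,a,i$. Thus $\psi\in\Sym^h(L_{\geq2})\tensor\Sym^{k-h}W$.

There is a symmetric tensor $\sigma$ with exactly $h$ large slots whose part with slots $1,\dots,h$ large is $\psi$. The element $\phi-\sigma\in K^k$ is zero or has a smaller value of $h$. We conclude by induction.
\end{proof}

\subsection{Alternating slots}
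For $m\geq2$ put $Z^m=K^m\cap\Lambda^mL=K_{(1^m)}$. On $\Lambda^mL$ the maps $\xi_i$ agree up to sign, and $\xi_1$ is a nonzero multiple of the Chevalley--Eilenberg differential. Since $H_m(L)=0$ for $m\geq2$ and $\dim\Lambda^mL(n)=|s_{n,m}|$, we have
\begin{equation}\label{cycles}
\dim Z^m=|s_{n,m+1}|-|s_{n,m+2}|+\cdots=\Big|\sum_{m'>m}s_{n,m'}\Big|.
\end{equation}

Write $k=c+b$. For $q\in\{1,2\}^b$ with sum $|q|$, define a bracket map
$$\iota_q\colon\Lambda^{c+|q|}L(n)\to(\Lambda^cL\tensor L^{\tensor b})(n).$$
It keeps the first $c$ slots, divides the rest into consecutive groups of sizes $q_1,\dots,q_b$, and brackets each group of size $2$. Let $\iota$ be the sum of these maps, defined on the direct sum of their sources.

\begin{proposition}\label{col}
If $c\geq j+2$, then $\iota$ restricts to an isomorphism
$$\bigoplus_{q\in\{1,2\}^b}Z^{c+|q|}\longrightarrow K^k\cap(\Lambda^cL\tensor L^{\tensor b}).$$
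\end{proposition}
\begin{proof}
\textbf{Step 1: $\iota$ is injective whenever $c\geq n-c-b$.} Let $(\sigma_q)\neq0$, and let $h$ be the largest number of large slots in any profile of any $\sigma_q$. Then $h\leq n-c-b\leq c$. Let $\sigma_q^\circ$ be the part of $\sigma_q$ with slots $1,\dots,h$ large. Its other slots are small, and some $\sigma_q^\circ$ is nonzero. The bracket is multiplication by $2$ on $\Lambda^2W$. So the part of $\iota(\sigma_q)_q$ with slots $1,\dots,h$ large and with profile $q$ in the last $b$ slots is $2^{|q|-b}\sigma_q^\circ$. Hence the image is nonzero.

\textbf{Step 2: an auxiliary equation.} For $i>c$, let $\eta_i$ remove slots $c-1$ and $c$ and replace $a_i$ by $[[a_{c-1},a_c],a_i]$. Put $\eta=\sum_{i>c}\eta_i$. Let $\phi\in K^k$ be alternating in its first $c$ slots. Bracketing slots $c-1$ and $c$ gives an element of $K^{k-1}$, which is killed by $\xi_{c-1}$. The terms acting on the first $c-2$ slots vanish by the Jacobi identity. Hence $\eta\phi=0$. Also $\eta\iota=0$, because $[[a,b],y]$ and $[[a,b],[y,z]]$ vanish on alternating tensors.

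\textbf{Step 3: the kernel of $\eta$ on $(\Lambda^cL\tensor L^{\tensor b})(n)$ is the image of $\iota$.} Let $\eta\phi=0$. Define $h$, $s=c-h$ and $\psi$ as in Proposition \ref{row}, with $c$ in place of $a$. Now $s\geq2$, and if $s=2$ then the last $b$ slots of $\psi$ are small. Maximality of $h$ gives $\eta\psi=0$ as before.

Taking the top degree in slot $i>c$ and applying Lemma \ref{rot}(2), we see that this slot has degree at most $2$. So $\psi=\sum\psi_q$, where $q\in\{1,2\}^b$ is the profile of the last $b$ slots. The tensors $\eta_i\psi_q$ have pairwise different profiles in these slots, so each is zero. By Lemma \ref{rot}(2) again, $\psi_q\in\Lambda^h(L_{\geq2})\tensor\Lambda^{s+|q|}W$.

Extend $2^{b-|q|}\psi_q$ to an alternating tensor $\sigma_q$ with exactly $h$ large slots. Then $\phi-\sum\iota_q\sigma_q$ is killed by $\eta$, and it is zero or has a smaller value of $h$. Induction proves the claim.

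\textbf{Step 4.} The map in the statement is defined by Proposition \ref{twoterm} and is injective by Step 1. Let $\phi$ lie in its target. By Steps 2 and 3, $\phi=\sum\iota_q\sigma_q$. Since $\xi_1$ acts by derivations, $0=\xi_1\phi=\sum\iota'_q\xi_1\sigma_q$, where $\iota'$ is defined with $c-1$ in place of $c$. Step 1 applies to $\iota'$ because $c-1\geq j+1$. So $\xi_1\sigma_q=0$, that is, $\sigma_q\in Z^{c+|q|}$.
\end{proof}

\subsection{The remaining shapes}
We use Klyachko's theorem \cite{Kl}, \cite[Chapter 8]{Re}. For $e\geq 2$, the irreducible $V_\nu$ occurs in $\mathsf{Lie}(e)$ unless $\nu$ is $(e)$, or $(1^e)$ with $e\geq3$, or $(2,2)$, or $(2,2,2)$.

It follows that a diagram with more than $e$ boxes, other than a row or a column, contains a diagram occurring in $\mathsf{Lie}(e)$. For $e=2$ it contains $(1,1)$. For $e\geq3$ it contains a diagram with $e+1$ boxes containing $(2,1)$, and we remove one box while keeping $(2,1)$. If this gives $(2,2)$ or $(2,2,2)$, we instead remove the other corner.

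\begin{proposition}\label{rest}
If $k-j\geq4$ and $K_\mu\neq0$, then $\max(\mu_1,\mu_1')\geq k-j$.
\end{proposition}
\begin{proof}
Let $\phi\neq0$ lie in the $\mu$-isotypic part of $K^k$. Choose a profile $p$ of $\phi$ with the fewest small slots. Let $S$ be its set of small slots, and let $s=|S|$. Let $e\geq2$ be the least degree greater than $1$ which does not occur in $p$. Since $2,\dots,e-1$ all occur, $j\geq(k-s)+\binom{e-2}2$. Therefore
$$s\geq k-j+\tbinom{e-2}{2}\geq4+\tbinom{e-2}2>e .$$

Choose $J\subset S$ with $|J|=e-1$, a slot $i\in S\setminus J$, and a Lie monomial $u$ in the slots of $J$. By Proposition \ref{twoterm}, $\phi$ is killed by forming $u$ and letting it act on the remaining slots. Consider the output profile which has degree $e$ in slot $i$ and agrees with $p$ in the other slots outside $J$. It has $s-e$ small slots.

Suppose a profile of $\phi$ contributes to it, with $u$ acting on slot $i'$. That profile has at least $s$ small slots, so all $e$ slots of $J\cup\{i'\}$ are small. The output then has degree $e$ in slot $i'$. By the choice of $e$ we get $i'=i$, and the contributing profile is $p$. Thus $[u,a_i]$ kills the component $\phi_p$.

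In particular, left-normed bracketing of any $e$ slots of $S$, taken in any order, kills $\phi_p$. Up to a scalar, this operation is an idempotent in $\Q[S_e]$ which is nonzero on exactly the irreducibles occurring in $\mathsf{Lie}(e)$. So none of these occur in the restriction to $S_e$ of the $S_s$-module generated by $\phi_p$. As $s>e$, this module is a sum of trivial and sign representations. The projection $\phi\mapsto\phi_p$ is $S_s$-equivariant, so the restriction of $V_\mu$ contains one of the two. Hence $\mu_1\geq s$ or $\mu_1'\geq s$, and $s\geq k-j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu=\lambda'$. If $\mu=(k)$ then $K_\mu=\Sym^kL(n)$, which has dimension $|s_{n,k}|$. Assume from now on that $\mu\neq(k)$.

In case (a), $V_\mu$ has a nonzero vector fixed by $S_{j+1}$, so $K_\mu=0$ by Proposition \ref{row}. If $\lambda=(k-i,1^i)$ then $k+i\geq n$, so $Z^{k+i}=0$ as well. In case (c), $K_\mu=0$ by Proposition \ref{rest}, and a hook satisfying (c) also satisfies (a).

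In case (b), apply Proposition \ref{col} with $c=\lambda_1$. An element of the image of $\iota_q$ is symmetric in the slots with $q_i=2$ and alternating in all the others. By Pieri's rule the module it generates contains only hooks. As $V_\mu$ has a nonzero vector alternating under $S_c$, we get $K_\mu=0$ unless $\mu$ is a hook.

Let $\mu^i=(i+1,1^{k-i-1})$, so that $V_{\mu^i}=sgn\tensor\Lambda^iV_{k-1,1}$. Its $S_c$-alternating subspace has dimension $\binom bi$, where $b=k-c$. There are also $\binom bi$ vectors $q$ with $c+|q|=k+i$. Proposition \ref{col} therefore gives the identities of $S_{n+1}$-characters
$$\sum_{i=0}^b\binom bi[K_{\mu^i}]=\sum_{i=0}^b\binom bi[Z^{k+i}]\qquad(0\leq b\leq k-j-2).$$
This system is triangular, so $K_{\mu^i}\cong Z^{k+i}$ whenever $k-i\geq j+2$. Equation \ref{cycles} gives the rank.

Finally, let $n+1\leq3k/2$, that is, $k\geq2j+2$. If (a) and (b) fail, then $\lambda_1'\leq j$ and $\lambda_1\leq j+1<k-j$. This is impossible for $j\leq1$. So $k-j\geq j+2\geq 4$, and (c) holds.
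\end{proof}

\begin{remark}
By \cite[Theorem 1.8]{GH}, the module $H_n(\op{T}_{n,(m)})$ is $H_{n-m-1}(\op M_{0,n+1})$, and $H_n(\op{T}_{n,(1^k)})$ is a sign twist of a Whitehouse module. With Equation \ref{char}, this determines both homology groups as $S_{n+1}$-modules throughout the range of the theorem.

The vanishing in case (a) is sharp. For $j\geq1$ and $k\geq2j+1$, the hook with $j$ rows satisfies (b) and has $\beta_n=1$.
\end{remark}

\section{Asymptotics}

\begin{theorem}\label{asym}
For every $g\geq2$ and $\tau\in\mathbb R_{>0}^g$, Equation \ref{limit} holds as $n\to\infty$. If $\tau=(1,\dots,1)$, then $B_n(n;\tau)\leq g^{\overline n}\,e^{-(\log n)^{1/3}}$ for all large $n$.
\end{theorem}

Let $\mathfrak f$ be the free Lie algebra on $x_1,\dots,x_g$. In this section a \emph{module} is a finite dimensional $\mathbb N^g$-graded $\mathfrak f$-module $X$ in which $x_v$ lowers the $v$-th degree by one. Its \emph{mass} is $|X|=\sum_\alpha\dim X_\alpha\,\tau^\alpha$. We put $\kappa(X)=|X^{\mathfrak f}|/|X|$.

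Counting ranks gives $\kappa(X)\geq(1-t)_+$. Taking invariants is left exact, so if $X$ is filtered with quotients $X_i$, then
\begin{equation}\label{filter}
\kappa(X)\leq\sum_i\frac{|X_i|}{|X|}\,\kappa(X_i).
\end{equation}
In particular $\kappa(X\tensor Y)\leq\kappa(X)$, since $Y$ has a filtration with trivial quotients.

Let $R_n=\bigoplus_kL^{\tensor k}(n)\tensor_{S_k}(\Q^g)^{\tensor k}$. It is spanned by unordered products of Lie elements, each with one of $g$ colors. Let $x_v$ act by removing a factor of color $v$ and letting it act on the others, summed over all such factors. The map $(x_v)_v$ is then $\Xi\tensor_{S_k}(\Q^g)^{\tensor k}$. By Schur--Weyl duality and Proposition \ref{twoterm},
\begin{equation}\label{kappa}
|R_n|=t^{\overline n},\qquad B_n(n;\tau)=\kappa(R_n)\,t^{\overline n},\qquad B_{n+1}(n;\tau)-B_n(n;\tau)=(t-1)\,t^{\overline n}.
\end{equation}
So we need an upper bound for $\kappa(R_n)$. We will degenerate $R_n$ to large tensor powers of a faithful module.

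\subsection{Colored compositions}
Let $P_m$ have as basis the compositions of $m$ with each part colored by one of $1,\dots,g$. The operator $x_v$ is a sum over pairs of adjacent parts. If their colors are $y$ and $z$, it merges them into one part with the color $\delta_{vy}z-\delta_{vz}y$. We have $|P_m|=t(1+t)^{m-1}$.

\begin{lemma}\label{words}
The module $R_n$ has a filtration whose quotients consist of $|s_{n-1,m-1}|$ copies of $P_m$ for each $m\geq1$.
\end{lemma}
\begin{proof}
For a word $d=d_1\cdots d_p$ put $\ell(d)=[w_{d_1},[w_{d_2},\dots,w_{d_p}]]$. We use the standard basis of the multilinear Lie elements on a set of letters, given by the $\ell(d)$ with $d$ ending in its least letter \cite{Re}. A basis element of $R_n$ is then a set of colored words. List them as $d^1,\dots,d^k$ with decreasing minima, and concatenate them to get an ordering $w$ of $\{1,\dots,n\}$ ending in $1$.

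The basis elements with a given $w$ are found by cutting $w$ after some of its left-to-right minima and coloring the pieces. If $w$ has $m$ such minima, they correspond to the basis of $P_m$. There are $|s_{n-1,m-1}|$ such $w$.

Order the words $w$ lexicographically by the position of $1$, then the position of $2$, and so on. For $i<i'$, expand $\ell(d^i)=\sum c_uu$ in the tensor algebra. Then $[\ell(d^i),\ell(d^{i'})]=\sum c_u\ell(ud^{i'})$. The only $u$ ending in the least letter of $d^i$ is $u=d^i$, and its coefficient is $1$.

If $i'=i+1$ and $u=d^i$, the word $w$ is unchanged. In every other term the subword $d^i\cdots d^{i'-1}$ is rearranged and its least letter moves to the left, so $w$ decreases. Thus our order filters $R_n$ by submodules. The terms which preserve $w$ give the action on $P_m$.
\end{proof}

\begin{lemma}\label{faithful}
The action map $\mathfrak f\to\operatorname{End}(P_c)$ is injective in degrees less than $c$.
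\end{lemma}
\begin{proof}
For a word $y$ in the colors, let $\langle y\rangle$ be the sum of the compositions with color sequence $y$. These vectors are independent for words of length $1,\dots,c$. The transpose of $x_v$ splits a part in two, and it sends $\langle y\rangle$ to $\langle vy-yv\rangle$. So the transpose of a homogeneous $u\in\mathfrak f$ sends $\langle z\rangle$ to $\pm\langle[u,z]\rangle$ for each color $z$. Since $g\geq2$, the center of $\mathfrak f$ is zero, and the lemma follows.
\end{proof}

\subsection{Tensor powers}

\begin{lemma}\label{powers}
Let $P$ be a module with a homogeneous basis, each vector of which has mass at least $\pi|P|$. Suppose that $u_1,\dots,u_D\in\mathfrak f$, of multidegrees $\alpha_1,\dots,\alpha_D$, act on $P$ by linearly independent operators. Then
$$\kappa(P^{\tensor N})\leq\prod_{r=1}^D\Big((1-\tau^{\alpha_r})_++2\sqrt{D/(\pi N)}\Big).$$
\end{lemma}
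\begin{proof}
We may assume $N\geq D$. Give the basis vectors real weights $\theta(a)$ such that the differences $\theta(a)-\theta(b)$, for $a\neq b$, are distinct. The matrix unit taking $b$ to $a$ then shifts the weight by $\theta(a)-\theta(b)$. Apply Gaussian elimination within each multidegree. We may then assume that the matrix units of largest shift in $u_1,\dots,u_D$ are distinct. Call them $E_r\colon b_r\mapsto a_r$.

Let $N'=\lfloor N/D\rfloor$. Discard $N-DN'$ tensor factors, which cannot decrease $\kappa$, and divide the rest into $D$ groups of size $N'$. On group $r$ use the weight $\theta+\epsilon\rho_r$, where $\rho_r=\delta_{a_r}-\delta_{b_r}$ and $\epsilon>0$ is small. On group $r'$ the unit $E_r$ has shift $\theta(a_r)-\theta(b_r)+\epsilon\langle\rho_r,\rho_{r'}\rangle$. The inner product is $2$ if $r'=r$ and at most $1$ otherwise. So the part of $u_r$ with the largest shift is a nonzero multiple of $E_r$ acting on group $r$ alone.

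The top weight component of an invariant vector is killed by all these leading parts. They act on disjoint groups. So $\kappa(P^{\tensor N})$ is at most the product, over $r$, of the relative mass of the kernel of $E_r$ on $P^{\tensor N'}$.

Fix $r$ and put $y=\tau^{\alpha_r}$, the ratio of the masses of $b_r$ and $a_r$. Split $P^{\tensor N'}$ according to which factors lie in $\langle a_r,b_r\rangle$ and the values of the other factors. If $h$ factors lie there, the summand is the $\mathfrak{sl}_2$-module $(\Q^2)^{\tensor h}$. Among tensors with $i$ factors equal to $b_r$, the kernel has dimension $\binom hi-\binom h{i-1}$ for $i\leq h/2$, and is zero otherwise. With $p_i=\binom hiy^i(1+y)^{-h}$, its relative mass is
$$\sum_{i\leq h/2}(p_i-yp_{i-1})\leq(1-y)_++p_{\lfloor h/2\rfloor}\leq(1-y)_++\frac2{\sqrt{h+1}}.$$
When summands are weighted by mass, $h$ is binomial with $N'$ trials and success probability at least $\pi$. Hence the mean of $1/(h+1)$ is at most $1/((N'+1)\pi)\leq D/(\pi N)$. The Cauchy--Schwarz inequality finishes the proof.
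\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
We read Equation \ref{filter} as an expectation. In Lemma \ref{words}, $m-1$ is then a sum of independent Bernoulli variables with means $(1+t)/(i+t)$, for $1\leq i<n$. Its mean is at least $\log n$. By the Chernoff bound, $m-1\geq\frac12\log n$ except with probability $n^{-1/8}$.

Let $2\leq c\leq\sqrt{\log n}$. A composition of $m$ is a set of cuts in $\{1,\dots,m-1\}$, and $x_v$ only removes cuts. Filter $P_m$ by the set of cuts which are multiples of $c$. Each quotient is a tensor product over the intervals between these cuts. It has a factor $P_c$ for every $i$ such that $(2i-1)c$ and $2ic$ are both cuts.

Each position is a cut independently, with probability $t/(1+t)$. By the Chernoff bound again, there is $\delta=\delta(t)>0$ with the following property for large $n$. There are at least $\delta\log n/c$ factors $P_c$, except with total probability $2e^{-\delta\log n/c}$.

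Apply Lemmas \ref{faithful} and \ref{powers} to a multihomogeneous basis $u_1,\dots,u_D$ of $\mathfrak f$ in degrees less than $c$. We get
\begin{equation}\label{bound}
\kappa(R_n)\leq2e^{-\delta\log n/c}+\prod_{r=1}^D\Big((1-\tau^{\alpha_r})_++2\sqrt{cD/(\pi\delta\log n)}\Big),
\end{equation}
where $\pi$ depends only on $c$ and $\tau$.

For fixed $c$ this gives $\limsup\kappa(R_n)\leq\prod_r(1-\tau^{\alpha_r})_+$. If some $\tau_v\geq1$, the product is zero. Otherwise the Poincar\'e--Birkhoff--Witt theorem shows that its reciprocal increases to $\sum_{d\geq0}t^d$ as $c\to\infty$. In either case the product tends to $(1-t)_+$. This matches the lower bound for $\kappa$, so Equation \ref{limit} follows from Equation \ref{kappa}.

For $\tau=(1,\dots,1)$, take $c=\lfloor0.35\log_g\log n\rfloor$. We have $1/\pi=\dim P_c\leq(g+1)^c\leq g^{1.6c}$. Witt's formula gives $g^{c-1}/(2c)\leq D\leq g^c$ for large $c$. So $D/\pi\leq(\log n)^{0.91}$, and $D\geq(\log n)^{0.34}$ for large $n$. Each factor in Equation \ref{bound} is eventually less than $1/e$, and the stated bound follows.
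\end{proof}

\section{Application to Commutative Graph Homology}

\subsection{Genus $2$}
The reduced cohomology of $\Delta_{g,n}$ is, up to a shift of degree by one, the weight $0$ part of $H_c^\ast(\op M_{g,n})$ \cite{CGP}. In genus $2$ this is expressed through the $\Phi[n,\lambda]$ by a formula of Petersen and Tommasi, which is proved in \cite[Proposition 1.10]{GH} using \cite{BCGY}. Combined with \cite[Theorem 1.1]{CW}, the formula reads
\begin{equation}\label{decomp}
\widetilde H_{d+2}(\Delta_{2,n+1})\cong\bigoplus_{a\geq b\geq0}H_d(\op{T}_{n,(a,b)'})^{\oplus r_{a,b}}.
\end{equation}
Here $r_{a,b}$ is $\lfloor(a-b)/6\rfloor+1$ if $a$ and $b$ are odd, $\lfloor(a-b)/6\rfloor$ if both are even, and $0$ otherwise.

\begin{corollary}\label{genus2}
The estimates of Equation \ref{delta} hold.
\end{corollary}
\begin{proof}
We have $r_{a,b}\leq a-b+1=\chi_{(a,b)}(1,1)$. So $\beta_{n+2}(\Delta_{2,n+1})\leq B_n(n;(1,1))$. Since $2^{\overline n}=(n+1)!$, Theorem \ref{asym} gives the upper bound. Chan \cite{Chan} showed that $\beta_{n+3}-\beta_{n+2}=(n+1)!/12$ for $n\geq3$, and the asymptotic formula follows.

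Let $k=a+b\geq2$ be even. The Schur functor of shape $(a,b)$ takes the $S_3$-module $V_{2,1}$ to $sgn^b\tensor\Sym^{a-b}V_{2,1}$, in which $sgn$ has multiplicity $r_{a,b}$. Hence $\sum_{a+b=k}r_{a,b}\dim V_{(a,b)}$ is the multiplicity of $sgn$ in $V_{2,1}^{\tensor k}$, namely $(2^k+2)/6$. Equations \ref{euler} and \ref{decomp} now give
$$\beta_{n+2}(\Delta_{2,n+1})\geq\frac{2^k+2}6\big(|s_{n,k}|-|s_{n,k-1}|\big).$$
Taking $k$ as in Proposition \ref{gap} proves the lower bound.
\end{proof}

\subsection{Weight $11$}
Payne and Willwacher \cite{PW} compute $\mathsf{gr}_{11}H_c^\ast(\op M_{g,n})$ by the marked graph complex $B(g,n,11)$, tensored with $H^{11}(\overline{\op M}_{1,11})$. For $r\geq3$, Carter and Ward \cite[Theorem 1.4]{CW} decompose $B(2,n+1,r)$, up to quasi-isomorphism and duality, into shifts of the $\op{T}_{n,\lambda}$. The shapes which occur are $(2,1^{r-3})$ and the constituents of the induction products $V_{1^{r-2}}\circ V_{1^{2i+1}}$ with $i\geq1$.

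All these shapes have $k\geq r-1$ and $\lambda_1'\geq r-2$. So condition (a) of Theorem \ref{main} holds as long as $n+1\leq2r-3$. In particular, Theorem \ref{main} and Equation \ref{char} determine each group $\mathsf{gr}_{11}H_c^i(\op M_{2,N})$, as an $S_N$-module, for all $N\leq19$. The explicit computations of \cite{CW} end at $N=12$, with a reduction for $N=13$.

\subsection{The true range}
By Equation \ref{euler} and Proposition \ref{gap}, $\beta_n(\op{T}_{n,\lambda})>0$ for every $\lambda$ when $k\leq\log n-2$. So Equation \ref{answer} cannot hold for all $n$. Theorem \ref{asym} suggests that this is essentially the only obstruction.

\begin{conjecture}
There is a constant $C$ such that Equation \ref{answer} holds for every $\lambda$ whenever $n\geq k\geq C\log n$.
\end{conjecture}

We have not proved this. Theorem \ref{main} is exact but covers only a linear range, while Theorem \ref{asym} reaches the logarithmic threshold only on average. We also do not know whether $\log2$ is the correct exponent in Equation \ref{delta}.

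\begin{thebibliography}{CLPW}
\bibitem[BCGY]{BCGY} C.~Bibby, M.~Chan, N.~Gadish and C.~H.~Yun, \emph{Homology representations of compactified configurations on graphs applied to $\op M_{2,n}$}, arXiv:2109.03302.
\bibitem[CLPW]{CLPW} S.~Canning, H.~Larson, S.~Payne and T.~Willwacher, \emph{FA-modules of holomorphic forms on $\overline{\op M}_{g,n}$}, arXiv:2509.08774.
\bibitem[CW]{CW} A.~Carter and B.~C.~Ward, \emph{From configuration spaces to graph complexes via FA-modules}, arXiv:2609.04033.
\bibitem[Ch]{Chan} M.~Chan, \emph{Topology of the tropical moduli spaces $M_{2,n}$}, arXiv:1507.03878.
\bibitem[CGP]{CGP} M.~Chan, S.~Galatius and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, arXiv:1903.07187.
\bibitem[FW]{FW} E.~Fedah and B.~C.~Ward, \emph{Representation stability for marked graph complexes}, arXiv:2505.05461.
\bibitem[GH]{GH} N.~Gadish and L.~Hainaut, \emph{Configuration spaces on a wedge of spheres and Hochschild--Pirashvili homology}, arXiv:2202.12494.
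\bibitem[GK]{GK} V.~Ginzburg and M.~Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994), 203--272.
\bibitem[Kl]{Kl} A.~A.~Klyachko, \emph{Lie elements in the tensor algebra}, Siberian Math. J. 15 (1974), 914--920.
\bibitem[PW]{PW} S.~Payne and T.~Willwacher, \emph{Weight 11 compactly supported cohomology of moduli spaces of curves}, arXiv:2302.04204.
\bibitem[P1]{P1} G.~Powell, \emph{On fundamental structure underlying Lie algebra homology with coefficients tensor products of the adjoint representation}, arXiv:2309.07607.
\bibitem[P2]{P2} G.~Powell, \emph{Lie algebra homology with coefficients tensor products of the adjoint representation in relative polynomial degree 2}, arXiv:2507.03453.
\bibitem[Re]{Re} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.
\bibitem[Wa]{Ward} B.~C.~Ward, \emph{Stirling decomposition of graph homology in genus 1}, arXiv:2308.04229.
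\end{thebibliography}

\end{document}
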